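\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbf{D}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname{av}}
\let\<\langle
\let\>\rangle

\title[Integral conditions for rigidity]{Integral conditions for the rigidity of compact Riemannian spin manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raulot proved that a compact spin manifold with nonnegative scalar curvature carries a parallel spinor if its boundary mean curvature $H$ dominates a nonnegative function $H_0$ for which a boundary Dirac equation is solvable. We show that domination in a weighted geometric mean is enough, and that no power mean of positive order can be used instead. We also prove that the Shi--Tam inequality holds for a strictly mean-convex domain of $\R^3$ if and only if the domain is convex. Without convexity, it holds up to an absolute constant when the boundary is a sphere. In all dimensions, the total mean curvature of a spin fill-in of a mean-convex domain is controlled by the $L^p$ norm of $H_0$ for every $p>1$.
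\end{abstract}

\maketitle

\section{Introduction}

In Witten's proof of the positive mass theorem \cite{Wi}, zero mass forces the existence of a parallel spinor. For compact manifolds, the role of the mass is played by a comparison of mean curvatures along the boundary \cite{Mi,ST}. Let $M^n$ be a compact spin manifold with nonnegative scalar curvature whose boundary $\Sigma$ has mean curvature $H>0$. Shi and Tam \cite{ST} proved that if $\Sigma$ is isometric to a strictly convex hypersurface of $\R^n$ with mean curvature $H_0$, then
\begin{equation}\label{ST}
\int_\Sigma H\,ds\le\int_\Sigma H_0\,ds .
\end{equation}
Eichmair, Miao and Wang \cite{EMW} extended this to star-shaped hypersurfaces with $H_0>0$ and nonnegative scalar curvature.

Spin geometry gives comparisons which need no convexity. Raulot \cite[Theorem 1]{Ra} considered the equation
\begin{equation}\label{de}
\D\Phi=\frac{n-1}{2}H_0\Phi
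\end{equation}
for the Dirac operator of the boundary, and showed that a solution extends to a parallel spinor on $M$ if $0\le H_0\le H$ at every point. Cecchini, Hirsch and Zeidler \cite{CHZ} extended this to general Dirac bundles and to minimal boundaries. The closest integral results known to us are
\begin{equation}\label{known}
\int_\Sigma H|\Phi|^2ds\le\int_\Sigma\frac{H_0^2}{H}|\Phi|^2ds
\qquad\text{and}\qquad
\av(H)\le 2\av(H_0^2)^{1/2},
\end{equation}
where $\av$ is the average over $\Sigma$. The first is due to Hijazi and Montiel \cite{HM}, and requires $H>0$. The second is due to B\"ar \cite{Ba}, and holds for $H\ge0$ when $\Sigma$ is isometric to a Euclidean hypersurface with mean curvature $H_0$.

In this paper, we replace Raulot's pointwise hypothesis with an integral one which is optimal among power means. For $H\ge0$ and $H_0\geq0$ we prove that
\begin{equation}\label{log}
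\int_\Sigma H_0\log\Big(\frac{H}{H_0}\Big)|\Phi|^2ds\le0,
\end{equation}
where $\Phi$ is a ground state of the eigenvalue problem attached to \eqref{de}. Equality forces $H=H_0$ and the existence of a parallel spinor (Theorem \ref{main}). If $\Sigma$ bounds a domain with mean curvature $H_0$ which carries a parallel spinor, one can take $|\Phi|=1$. Inequality \eqref{log} says that the geometric mean of $H/H_0$ is at most $1$. By contrast, its power means of positive order can be arbitrarily large (Theorem \ref{optimal}).

We then ask whether \eqref{ST} holds for all mean-convex Euclidean domains. A positive answer was announced in the preprint \cite{Mo}, whose argument is discussed in \cite{MY}. We show that the answer is negative: in $\R^3$, the inequality fails for \emph{every} non-convex domain with $H_0>0$ (Theorem \ref{fails} and Corollary \ref{convex}). On the other hand, for mean-convex domains we lower the exponent $2$ in B\"ar's estimate to any $p>1$ (Theorem \ref{Lp}). We reach $p=1$ when $\Sigma$ is conformal to a round sphere, and so for all mean-convex spheres in $\R^3$ (Theorem \ref{spheres}). For other boundaries we obtain $p=1$ only up to a squared logarithm, and we do not know whether that factor can be removed.

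The last section treats scalar curvature bounded below by $-n(n-1)$.

\section{Geometric Preliminaries}\label{prelim}

Let $(M^n,g)$, $n\geq 2$, be a compact connected Riemannian spin manifold with smooth boundary. We write $R$ for its scalar curvature, $\gamma$ for Clifford multiplication, $\nabla$ for the Levi-Civita connection and $D$ for the Dirac operator. Let $\nu$ be the inward unit normal, $A=-\nabla\nu$ the Weingarten map and $H=\frac1{n-1}\tr A$. To shorten formulas, we put
\[
h=\frac{n-1}{2}H,\qquad h_0=\frac{n-1}{2}H_0 .
\]

The restriction $\Sb$ of the spinor bundle to $\partial M$ carries the Clifford multiplication $\gamma^{\Sb}(X)=\gamma(X)\gamma(\nu)$ and the extrinsic Dirac operator
\begin{equation}\label{extr}
\D\psi=h\psi-\gamma(\nu)D\psi-\nabla_\nu\psi .
\end{equation}
This is the intrinsic Dirac operator $D^{\partial M}$ if $n$ is odd, and $D^{\partial M}\oplus-D^{\partial M}$ if $n$ is even. It therefore depends only on the Riemannian spin manifold $\partial M$, and all identifications of boundaries below are assumed to preserve the spin structures. By \eqref{extr}, a parallel spinor satisfies $\D\psi=h\psi$. The unitary involution $\Gamma=i\gamma(\nu)$ anticommutes with $\D$, and we set $P^\pm=\frac12(1\pm\Gamma)$.

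The symbols $(\,\cdot\,,\cdot\,)$ and $\|\cdot\|$ refer to $L^2(\Sb)$. We shall use Green's formula and the spinorial Reilly formula \cite{HMZ}:
\begin{gather}
\int_M\big(\<D\psi,\chi\>-\<\psi,D\chi\>\big)dv=-(\gamma(\nu)\psi,\chi),\label{green}\\
\int_M\Big(|\nabla\psi|^2-|D\psi|^2+\frac R4|\psi|^2\Big)dv=(\D\psi,\psi)-(h\psi,\psi).\label{reilly}
\end{gather}
For every smooth section $\varphi$ of $\Sb$ and each sign, the problem
\begin{equation}\label{mit}
D\Psi_\pm=0\ \text{ on } M,\qquad P^\pm\Psi_\pm=P^\pm\varphi\ \text{ on }\partial M
\end{equation}
has a unique smooth solution, and $\varphi\mapsto\Psi_\pm$ is continuous from $H^{1/2}$ to $H^1$. More precisely, $(D,P^\pm)$ is an isomorphism from $H^1(M)$ onto $L^2(M)\oplus H^{1/2}(P^\pm\Sb)$; see \cite[Section 6]{HM} and \cite[Section 2]{Ba}.

When $\D$ is invertible and $w\ge0$ is a bounded function on $\partial M$, we put
\[
T_w=w^{1/2}\,\D^{-1}w^{1/2}.
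\]
This operator is compact and self-adjoint. It anticommutes with $\Gamma$, so its spectrum is symmetric.

\section{Domains with nonnegative scalar curvature}\label{eucl}

In this section we assume that $R\ge0$, that $H\ge0$ on $\partial M$, and that $H\not\equiv0$. We fix a component $\Sigma$ of $\partial M$ and a smooth function $H_0\ge0$ on $\Sigma$ with $H_0\not\equiv0$. Functions and spinors on $\Sigma$ are extended by zero to $\partial M$.

Suppose that \eqref{de} has a nontrivial solution. As we shall see, there is then a smallest $\mu>0$ for which $\D\Phi=\mu h_0\Phi$ has a nontrivial solution, and $\mu\le1$. We call these solutions the \emph{ground states} of $H_0$. Integrals involving $H/H_0$ are taken over $\{H_0>0\}$, with $\log0=-\infty$.

\begin{theorem}\label{main}
Let $(M^n,g)$ be a compact connected Riemannian spin manifold with $R\ge0$, $H\ge0$ and $H\not\equiv0$. Assume that \eqref{de} has a nontrivial solution on a component $\Sigma$ of $\partial M$, where $H_0\ge0$ and $H_0\not\equiv0$. Then every ground state $\Phi$ of $H_0$ satisfies
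\[
\int_\Sigma H_0\log\Big(\frac{H}{H_0}\Big)|\Phi|^2ds\le0 .
\]
If equality holds, then $\partial M=\Sigma$, $H=H_0$, and every solution of \eqref{de} is the restriction of a parallel spinor on $M$.
\end{theorem}

If $H_0\le H$, the integrand is nonnegative and equality must hold. This recovers \cite[Theorem 1]{Ra}.

The following lemma collects what we need from the boundary value problem. Its proof is the argument of \cite{Ra,HM}, together with the identity of norms used in \cite{Ba}. The bound $\|T_h\|\le1$ is a form of the eigenvalue estimate of \cite{HM}, and \eqref{mult} is the estimate behind \cite{Ba}.

\begin{lemma}\label{key}
For every $\varphi\in H^1(\Sb)$ there are harmonic spinors $\Psi,\Theta$ on $M$ with $\varphi=\Psi+\Gamma\Theta$ on $\partial M$ and with the following properties. If $\varphi'=\Psi-\Gamma\Theta$ and $E=\int_M(|\nabla\Psi|^2+|\nabla\Theta|^2)dv$, then
\begin{equation}\label{basic}
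\|\varphi'\|=\|\varphi\|,\qquad 2E+(h\varphi,\varphi)+(h\varphi',\varphi')\le2\re(\D\varphi,\varphi').
\end{equation}
Consequently $\D$ is invertible, and
\begin{equation}\label{mult}
(h\varphi,\varphi)\le2\|\varphi\|\,\|\D\varphi\| .
\end{equation}
Moreover, if $\D\varphi=h^{1/2}\zeta$ with $\zeta\in L^2(\Sb)$, then
\begin{equation}\label{contr}
2E+\|h^{1/2}\varphi\|^2+\|h^{1/2}\varphi'-\zeta\|^2\le\|\zeta\|^2 .
\end{equation}
In particular, $\|T_h\|\le1$.
\end{lemma}

\begin{proof}
Solve \eqref{mit} and put $\Psi=\frac12(\Psi_++\Psi_-)$ and $\Theta=\frac12(\Psi_+-\Psi_-)$. Then $\Psi+\Gamma\Theta=P^+\Psi_++P^-\Psi_-=\varphi$. By continuity, it is enough to prove \eqref{basic} for smooth $\varphi$. Formula \eqref{green} gives $(\Psi,\Gamma\Theta)=0$, so $\|\varphi'\|=\|\varphi\|$. Since $\D$ is symmetric and anticommutes with $\Gamma$,
\[
\re(\D\varphi,\varphi')=(\D\Psi,\Psi)+(\D\Theta,\Theta).
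\]
By \eqref{reilly}, this is at least $E+(h\Psi,\Psi)+(h\Theta,\Theta)$. The parallelogram law now gives \eqref{basic}.

If $\D\varphi=0$, then $\Psi$ and $\Theta$ are parallel and vanish where $h>0$, so $\varphi=0$. Finally, \eqref{mult} follows from \eqref{basic} by the Cauchy--Schwarz inequality, and \eqref{contr} by completing the square.
\end{proof}

The map $\Phi\mapsto h_0^{1/2}\Phi$ identifies the solutions of $\D\Phi=\mu h_0\Phi$ with the eigenspace of $T_{h_0}$ for the eigenvalue $1/\mu$. Hence ground states exist, and they correspond to $\mu=\|T_{h_0}\|^{-1}\le1$.

We thus have two weights, $h$ and $\mu h_0$, for which $T_w$ is a contraction. The new step is to interpolate between them. The device comes from the theory of operator monotone functions; compare Hansen's inequality \cite{Ha}.

\begin{proposition}\label{family}
Assume that $\|T_{h_0}\|\le1$ and that $\D\Phi=h_0\Phi$ with $\Phi\ne0$. Put $W=\{H_0>0\}$ and $x=H/H_0$ on $W$. Then, for $0<\sigma<1$,
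\[
J(\sigma):=\int_W\frac{x^2-1}{(x+\sigma)(1+\sigma x)}\,h_0|\Phi|^2ds\le0 .
\]
If $J(\sigma)=0$ for some such $\sigma$, then $\partial M=\Sigma$, $H=H_0$, and $\Phi$ is the restriction of a parallel spinor.
\end{proposition}

\begin{proof}
Let $\xi=\Phi/(1+\sigma x)$ on $W$ and $\xi=0$ elsewhere, so that $h_0\Phi=\sigma h\xi+h_0\xi$. Then $\Phi=\varphi_1+\varphi_2$, where
\[
\varphi_1=\D^{-1}(\sigma h\xi),\qquad\varphi_2=\D^{-1}(h_0\xi).
\]
Let $\Psi$, $\Theta$, $\varphi_1'$ and $E$ be attached to $\varphi_1$ by Lemma \ref{key}. From \eqref{contr} and from $\|T_{h_0}\|\le1$ we get
\[
2E+(h\varphi_1,\varphi_1)+\|h^{1/2}(\varphi_1'-\sigma\xi)\|^2\le\sigma^2(h\xi,\xi),
\qquad
(h_0\varphi_2,\varphi_2)\le(h_0\xi,\xi).
\]
Add $\sigma$ times the second inequality to the first. The right-hand side becomes $\sigma\int_Wh_0|\Phi|^2(1+\sigma x)^{-1}ds$. On the left, we use the pointwise identity
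\[
x|\varphi_1|^2+\sigma|\varphi_2|^2=\frac{\sigma x}{x+\sigma}|\Phi|^2+(x+\sigma)\Big|\varphi_1-\frac{\sigma\Phi}{x+\sigma}\Big|^2
\]
on $W$. The result is
\begin{multline}\label{defect}
2E+\|h^{1/2}(\varphi_1'-\sigma\xi)\|^2+\int_{\partial M\setminus W}h|\varphi_1|^2ds\\
+\int_W(x+\sigma)h_0\Big|\varphi_1-\frac{\sigma\Phi}{x+\sigma}\Big|^2ds\le-\sigma^2J(\sigma),
\end{multline}
which proves the inequality.

Now assume that $J(\sigma)=0$, so that all four terms on the left of \eqref{defect} vanish. Then $\Psi$ and $\Theta$ are parallel, and
\[
\varphi_1=\frac{\sigma\Phi}{x+\sigma}\ \text{ on }W,\qquad
\varphi_1'=\frac{\sigma\Phi}{1+\sigma x}\ \text{ on }U:=W\cap\{H>0\}.
\]
Since $\D$ is invertible, $h_0\Phi\not\equiv0$. If $\Phi$ vanished on $U$, we would have $J(\sigma)<0$. Hence $\Psi=\frac12(\varphi_1+\varphi_1')$ is nontrivial, and so it has no zeros.

On the open set $U$ we have
\[
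\Gamma\Theta=c\Psi,\qquad c=\frac{(1-\sigma)(1-x)}{(1+\sigma)(1+x)} .
\]
Applying $\D$ gives $-ch\Psi=\gamma^{\Sb}(\nabla c)\Psi+ch\Psi$. Taking the real part of the product with $\Psi$, we find $c=0$. Thus $x=1$ on $U$, $\Theta=0$ on $M$, and $\varphi_1=\Psi$ has no zeros.

As $\varphi_1$ is supported in $\Sigma$, it follows that $\partial M=\Sigma$. The third term of \eqref{defect} shows that $h=0$ almost everywhere outside $W$. Next, $\Phi$ has no zeros in $W$ and $x=1$ on $U$, so $J(\sigma)=0$ forces $W\setminus U$ to have measure zero. Hence $H=H_0$ almost everywhere, and therefore everywhere.

Finally, $\Phi-\frac{1+\sigma}{\sigma}\Psi$ solves \eqref{de} and vanishes on $W$. It therefore lies in $\ker\D=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x\ge0$ we have
\[
\int_0^1\frac{x^2-1}{(x+\sigma)(1+\sigma x)}\,d\sigma
=\int_0^1\Big(\frac{x}{1+\sigma x}-\frac1{x+\sigma}\Big)d\sigma=\log x .
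\]
The integrand is at most $x$, so Tonelli's theorem allows us to integrate Proposition \ref{family}, applied to $\mu H_0$, over $\sigma$. This gives
\[
\int_\Sigma H_0\log\Big(\frac H{H_0}\Big)|\Phi|^2ds\le(\log\mu)\int_\Sigma H_0|\Phi|^2ds\le0 .
\]
If equality holds, then $\mu=1$ and $J(\sigma)=0$ for almost every $\sigma$. Hence $\partial M=\Sigma$ and $H=H_0$. Then $J$ vanishes for every solution of \eqref{de}, and Proposition \ref{family} applies to each of them.
\end{proof}

\begin{remark}
For positive $H$ and $H_0$, letting $\sigma\to0$ in Proposition \ref{family} gives the first inequality of \eqref{known} for ground states. The inequalities \eqref{known} do not imply \eqref{log}. For instance, let $H_0$ and $|\Phi|$ be constant, with $H$ close to $2H_0$ on nine tenths of $\Sigma$ and close to $H_0/100$ on the rest. Such data satisfy \eqref{known}, but Theorem \ref{main} excludes them.
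\end{remark}

By a \emph{model domain} we mean a compact connected spin manifold $\Omega$ which carries a parallel spinor and has connected boundary $\Sigma$, with mean curvature $H_0\ge0$ and $H_0\not\equiv0$. Smooth bounded mean-convex domains of $\R^n$ are examples. A \emph{fill-in} is a manifold $M$ as in Theorem \ref{main} having $\Sigma$ as a boundary component.

\begin{corollary}\label{geometric}
Every fill-in $M$ of a model domain $\Omega$ satisfies
\[
\int_\Sigma H_0\log\Big(\frac H{H_0}\Big)ds\le0 .
\]
If equality holds, then $\partial M=\Sigma$, $H=H_0$, and $M$ has at least as many independent parallel spinors as $\Omega$. In particular, $M$ is then flat if $\Omega\subset\R^n$.
\end{corollary}

\begin{proof}
Since $\Omega$ is Ricci-flat, Lemma \ref{key} applies to it and gives $\|T_{h_0}\|\le1$. The restrictions of its parallel spinors are therefore ground states of constant length, and Theorem \ref{main} applies to each of them.
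\end{proof}

The geometric mean is the limit as $q\to0$ of the power means of order $q$, and these increase with $q$. The next result shows that in Theorem \ref{main} one cannot pass to any $q>0$, even at the cost of a constant.

\begin{theorem}\label{optimal}
Let $n\ge3$ and $t>0$. For small $\varepsilon>0$ there are flat manifolds $M_\varepsilon$ with connected boundary $\Sigma$, and functions $H_0$, which satisfy the assumptions of Theorem \ref{main} with $\mu=1$ and have the following property. For every $q>0$, their ground states satisfy
\[
\lim_{\varepsilon\to0}\ \frac{\int_\Sigma(H/H_0)^q\,H_0|\Phi|^2ds}{\int_\Sigma H_0|\Phi|^2ds}=\cosh(qt).
\]
\end{theorem}

\begin{proof}
We use a thin slab with a catenoidal hole. Let $r$ be the distance to the origin in the torus $\mathbb T=\R^{n-1}/\mathbb Z^{n-1}$. Fix a smooth nonincreasing function $F$ with $F=1$ on $[0,\frac18]$ and $F=0$ on $[\frac14,\infty)$. For $r\geq\varepsilon$, define
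\[
\sin\alpha(r)=(\varepsilon/r)^{n-2}F(r),\qquad u(r)=\int_\varepsilon^r\tan\alpha ,
\]
with $0\le\alpha\le\pi/2$, and let
\[
M_\varepsilon=\{(y,z)\in\mathbb T\times\R:\ r(y)\ge\varepsilon,\ |z|\le u(r(y))\}.
\]
We use the trivial spin structure, so that spinors are vector-valued functions.

The boundary is smooth, since it is a catenoid for $r\le\frac18$. Its mean curvature is given by
\[
(n-1)H=-(\varepsilon/r)^{n-2}F'(r)\ge0 .
\]
Thus $h$ is supported on the two sheets above the annulus $\mathcal A=\{\frac18\le r\le\frac14\}$, and $h\le C\varepsilon^{n-2}$. Put $\eta=\operatorname{sign}z$. On these sheets $\nu=-\eta e_n+O(\varepsilon)$.

Let $d=u(\frac18)$. Then $d\to0$, and $d/\varepsilon^{n-2}\ge\int_\varepsilon^{1/8}r^{2-n}dr\to\infty$. Pull back the part of $M_\varepsilon$ above $\mathcal A$ by the map $(y,\tau)\mapsto(y,\tau u)$, defined on $\mathcal A\times[-1,1]$. This map is uniformly Lipschitz and its Jacobian is at least $d$. The trace and Poincar\'e inequalities on $\mathcal A\times[-1,1]$ therefore give, for every spinor $\psi$, a constant spinor $\psi_0$ with
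\begin{equation}\label{poincare}
\int_\Sigma h|\psi-\psi_0|^2ds\le\delta\int_{M_\varepsilon}|\nabla\psi|^2dv,\qquad\delta=C\varepsilon^{n-2}/d\to0 .
\end{equation}

Let $V_+$ and $V_-$ consist of the sections $h^{1/2}\psi_0$ and $h^{1/2}\Gamma\psi_0$ respectively, with $\psi_0$ constant. Let $\Pi_\pm$ be the orthogonal projections onto them. The operator $T=T_h$ equals $\pm1$ on $V_\pm$. By \eqref{contr} and \eqref{poincare}, $T\zeta$ lies within distance $2\sqrt\delta\,\|\zeta\|$ of $V_+\oplus V_-$ for every $\zeta$. Since $T$ is self-adjoint, it follows that
\[
T=\Pi_+-\Pi_-+o(1)
\]
in operator norm.

On the support of $h$ we have
\[
\eta\psi_0=\Gamma\big(-i\gamma(e_n)\psi_0\big)+O(\varepsilon)|\psi_0| .
\]
So the self-adjoint involution $\eta$ exchanges $V_+$ and $V_-$ up to $O(\varepsilon)$. This means that $\eta\Pi_\pm=\Pi_\mp\eta+O(\varepsilon)$. Consequently
\begin{equation}\label{anti}
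\eta T+T\eta=o(1),\qquad e^{-t\eta/2}\,T\,e^{-t\eta/2}=T+o(1).
\end{equation}

Let $\kappa=\|e^{-t\eta/2}Te^{-t\eta/2}\|$, so that $\kappa\to1$, and put $H_0=\kappa^{-1}e^{-t\eta}H$. This function is smooth, and $\|T_{h_0}\|=1$. Let $\Phi$ be a ground state, normalized so that $\zeta=h_0^{1/2}\Phi$ has norm $1$. By \eqref{anti}, $T\zeta=\zeta+o(1)$, and then
\[
2(\eta\zeta,\zeta)=\big((\eta T+T\eta)\zeta,\zeta\big)+o(1)\longrightarrow0 .
\]
Thus each sheet carries in the limit one half of the measure $h_0|\Phi|^2ds$. As $H/H_0=\kappa e^{\pm t}$ on the two sheets, the result follows.
\end{proof}

\section{The total mean curvature of the boundary}\label{total}

The functions $H_0$ in Theorem \ref{optimal} are not required to come from a model domain, so that theorem does not decide whether \eqref{ST} holds for such domains. We now show that it does not. As in \cite{BMN}, the counterexamples come from a second order analysis of a perturbation of the metric.

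\begin{theorem}\label{fails}
Let $(\Omega^n,g)$, $n\ge3$, be a compact connected Ricci-flat manifold with boundary $\Sigma$ and mean curvature $H_0$. Assume that at some point of $\Sigma$ one principal curvature is larger than the sum of all the principal curvatures. Then there are scalar-flat metrics on $\Omega$, arbitrarily $C^\infty$-close to $g$, which induce the same metric on $\Sigma$ and satisfy
\[
\int_\Sigma H\,ds>\int_\Sigma H_0\,ds .
\]
\end{theorem}

\begin{proof}
Let $N=-\nu$, and let $G=\mathrm{Ric}-\frac12Rg$ be the Einstein tensor. We use the functional
\[
\mathcal F(g)=\int_\Omega R\,dv+2\int_\Sigma\tr A\,ds .
\]
Its derivative in a direction $k$ whose tangential part $k^T$ vanishes on $\Sigma$ is $-\int_\Omega\<G,k\>dv$. For such $k$, put $g_t=g+tk$. Since $G=0$ at $t=0$,
\begin{equation}\label{second}
\mathcal F(g_t)=\mathcal F(g)+\frac{t^2}2Q+O(t^3),\qquad Q=-\int_\Omega\<G'(k),k\>dv,
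\end{equation}
where a prime denotes linearization at $g$.

By assumption, there are a function $y$ on $\Sigma$ and a nonzero cut-off function $\chi$ such that
\[
b:=A(\nabla y,\nabla y)-(\tr A)|\nabla y|^2>0\quad\text{on the support of }\chi .
\]
For large $\lambda$, let $f=\chi\cos(\lambda y)$, and let $X$ be a vector field on $\Omega$ extending $fN$. In a normal collar with distance function $\rho$, set
\[
k_1=-2\vartheta(\lambda\rho)fA ,
\]
where $f$ and $A$ are extended independently of $\rho$, and $\vartheta$ is a cut-off function supported in $[0,1)$ with $\vartheta(0)=1$. Then $|\nabla^jk_1|=O(\lambda^j)$, and $k_1$ is supported in a set of volume $O(\lambda^{-1})$. We take $k=k_1+\mathcal L_Xg$. Since $(\mathcal L_Xg)^T=2fA$, we have $k^T=0$.

As $G=0$, we have $G'(\mathcal L_Xg)=0$, and the Bianchi identity gives $\dive G'(k_1)=0$. Hence
\[
Q=-\int_\Omega\<G'(k_1),k_1\>dv-2\int_\Sigma f\,G'(k_1)(N,N)\,ds .
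\]
The first integral is $O(\lambda)$. For the second, we linearize the Gauss equation
\[
2G(N,N)=(\tr A)^2-|A|^2-R_\Sigma
\]
in the direction $k_1$. The variation of $A$ involves at most one derivative of $k_1$, so it is $O(\lambda)$. The variation of $R_\Sigma$ in the direction $k_1^T=-2fA$ is
\[
\dive\dive k_1^T-\Delta\tr k_1^T+O(1)=2\lambda^2bf+O(\lambda),
\]
with $\Delta=\dive\nabla$. Therefore
\begin{equation}\label{Q}
Q=2\lambda^2\int_\Sigma bf^2ds+O(\lambda)\ge c\lambda^2
\end{equation}
for some $c>0$ and all large $\lambda$.

It remains to correct the scalar curvature. Let $a=\frac{4(n-1)}{n-2}$. For small $t$, the Dirichlet problem
\[
a\Delta_tu_t=R_tu_t,\qquad u_t|_\Sigma=1
\]
has a positive solution depending smoothly on $t$. It satisfies $u_t=1+tv+O(t^2)$, where $v|_\Sigma=0$ and
\[
a\Delta v=R'(k)=\dive(\dive k_1-d\tr k_1).
\]
Multiplying by $v$ and integrating by parts gives $\int_\Omega|\nabla v|^2\le C\int_\Omega|\nabla k_1|^2=O(\lambda)$.

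The metric $u_t^{4/(n-2)}g_t$ is scalar-flat and induces the original metric on $\Sigma$. Its mean curvature $H$ satisfies
\begin{align*}
2(n-1)\int_\Sigma H\,ds&=2\int_\Sigma\tr A_t\,ds+a\int_\Sigma\partial_{N_t}u_t\,ds
=\mathcal F(g_t)+\int_\Omega R_t(u_t-1)\,dv_t\\
&=2(n-1)\int_\Sigma H_0\,ds+t^2\Big(\frac Q2-a\int_\Omega|\nabla v|^2dv\Big)+O(t^3).
\end{align*}
By \eqref{Q}, we can fix $\lambda$ so that the coefficient of $t^2$ is positive. We then take $t\ne0$ small.
\end{proof}

\begin{corollary}\label{convex}
Let $\Omega\subset\R^3$ be a smooth bounded domain with $H_0>0$. Then $\Omega$ is convex if and only if \eqref{ST} holds for every compact connected orientable $3$-manifold with $R\ge0$ and $H>0$ whose boundary is isometric to $\partial\Omega$.
\end{corollary}

\begin{proof}
If $\Omega$ is convex, its boundary is star-shaped and has nonnegative scalar curvature, so \eqref{ST} holds by \cite{EMW}. Otherwise some principal curvature $\kappa_1$ is negative, so that $\kappa_2>\kappa_1+\kappa_2$. Theorem \ref{fails} then applies, and $H>0$ for the metrics close to $g$.
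\end{proof}

We next give the inequalities which survive without convexity.

\begin{theorem}\label{Lp}
Let $M$ be a fill-in of a model domain, and let $0<q\le1\le p\le2$ with $q<p$. Then
\[
\av(H^q)\le\frac{128}{(p-q)^2}\,\av(H_0^p)^{q/p}.
\]
In particular,
\begin{equation}\label{logsq}
\int_\Sigma H\,ds\le350\Big(1+\log\frac{\max H_0}{\av(H_0)}\Big)^2\int_\Sigma H_0\,ds .
\end{equation}
\end{theorem}

\begin{proof}
Apply \eqref{mult} to $M$ and to the model domain, and use H\"older's inequality. For $w=h$ or $w=h_0$, $0\le r\le1$ and any $H^1$ spinor $\chi$ on $\Sigma$, we get
\begin{equation}\label{holder}
(w^r\chi,\chi)\le2^r\|\chi\|^{2-r}\|\D\chi\|^r .
\end{equation}
Let $\Phi$ be the restriction of a parallel spinor of the model domain, with $\|\Phi\|=1$. Put
\[
\ell=(h_0^p\Phi,\Phi)^{1/p}=\av(h_0^p)^{1/p}.
\]

We first bound the high frequencies of $\Phi$. Let $E_\lambda$ be the spectral projection of $|\D|$ onto $(\lambda,\infty)$, and let $\chi=\D^{-1}E_\lambda\Phi$, so that $\|\chi\|\le\|E_\lambda\Phi\|/\lambda$. By \eqref{holder} with $r=2-p$,
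\[
\|E_\lambda\Phi\|^2=(\D\Phi,\chi)=(h_0\Phi,\chi)\le\ell^{p/2}(h_0^{2-p}\chi,\chi)^{1/2}
\le\big(2^{2-p}\ell^p\lambda^{-p}\big)^{1/2}\|E_\lambda\Phi\| .
\]
Thus $\|E_\lambda\Phi\|^2\le2^{2-p}(\ell/\lambda)^p$.

Now write $\Phi=\sum_{j\ge0}\Phi_j$, where $\Phi_0=(1-E_\ell)\Phi$ and $\Phi_j=(E_{2^{j-1}\ell}-E_{2^j\ell})\Phi$ for $j\ge1$. Then
\[
\|\Phi_j\|^2\le4\cdot2^{-jp},\qquad\|\D\Phi_j\|\le2^j\ell\,\|\Phi_j\| .
\]
By \eqref{holder} with $w=h$ and $r=q$,
\[
\av(h^q)^{1/2}=\|h^{q/2}\Phi\|\le\sum_{j\ge0}\|h^{q/2}\Phi_j\|
\le2(2\ell)^{q/2}\sum_{j\ge0}2^{-j(p-q)/2}\le\frac{8(2\ell)^{q/2}}{p-q}.
\]
This proves the first assertion.

For \eqref{logsq}, let $K=\max H_0/\av(H_0)$, and take $q=1$ and $p=1+(1+\log K)^{-1}$. Then $\av(H_0^p)^{1/p}\le K^{p-1}\av(H_0)\le e\av(H_0)$.
\end{proof}

\begin{remark}
For $q=1$, the constant in Theorem \ref{Lp} cannot be replaced with $1$ for any $p$, even $p=\infty$. Indeed, Theorem \ref{fails} applies to one period of a solid unduloid in $\R^2\times S^1$, which is a model domain with constant $H_0$.
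\end{remark}

The remaining case $p=q=1$ can be settled for conformal spheres, in the generality of Theorem \ref{main}.

\begin{theorem}\label{spheres}
Under the assumptions of Theorem \ref{main}, suppose that $n\ge3$ and that $\Sigma$ is conformal to the round sphere. Then every ground state satisfies
\[
\int_\Sigma H|\Phi|^2ds\le C_n\int_\Sigma H_0|\Phi|^2ds,
\]
where $C_n$ depends only on $n$. In particular, $\int_\Sigma H\,ds\le C_3\int_\Sigma H_0\,ds$ for every fill-in of a mean-convex domain of $\R^3$ bounded by a sphere.
\end{theorem}

The proof uses a result of Nazarov, Tolsa and Volberg. Put $m=n-1$ and $K(z)=z/|z|^m$ on $\R^m$. Call a measure $\omega$ on $\R^m$ \emph{$L$-bounded} if both of the following hold:
\begin{itemize}
\item $\omega(B(z,r))\le Lr^{m-1}$ for all balls;
\item the operators on $L^2(\omega)$ with kernels $K(z-y)\mathbf 1_{|z-y|>r}$, $r>0$, have norm at most $L$.
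\end{itemize}
By \cite[Proposition 3.1]{NTV}, the sum of two $L$-bounded measures is $L'$-bounded for some $L'$. For compactly supported measures, $L'$ can be chosen to depend only on $L$ and $m$. Otherwise, take a sequence of pairs for which the best $L'$ tends to infinity, and translate the pairs so far apart that the two infinite sums still satisfy the hypotheses. This contradicts the cited result.

\begin{proof}[Proof of Theorem \ref{spheres}]
Remove a point of $\Sigma$ and write the metric as $e^{2u}|dz|^2$ on $\R^m$. Let $w\ge0$ be bounded and compactly supported in $\R^m$, and put $\omega_w=we^u\,dz$. Let $\mathcal N(w)$ be the norm of the operator with kernel $K(z-y)$ on $L^2(\omega_w)$. This kernel is locally integrable, so no truncation is needed. All comparisons below have constants depending only on $m$.

We first show that $\|T_w\|$ is comparable to $\mathcal N(w)$. Multiplication by $e^{(m-1)u/2}$ is unitary from $L^2(w\,ds)$ to $L^2(\omega_w)$. By conformal covariance, it transforms $\D\varphi=w\xi$ into the Euclidean equation
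\[
D_0\widetilde\varphi=we^u\widetilde\xi ,
\]
with $\widetilde\varphi$ tending to zero at infinity. The Green kernel of $D_0$ is a constant multiple of $\gamma^{\Sb}(K(z-y))$. Hence $\|T_w\|$ is a constant multiple of the norm of $\sum_j\gamma^{\Sb}(e_j)\mathcal R_j$, where $\mathcal R_j$ is the operator on $L^2(\omega_w)$ with kernel $K_j(z-y)$. Each $\mathcal R_j$ is recovered from this sum by taking the anticommutator with $\gamma^{\Sb}(e_j)$, and the claim follows.

Next we show that $\omega_w$ is $C\mathcal N(w)$-bounded, using a device from \cite{LT}. For $\theta\in C_c^\infty(\R^m)$, multiplying a kernel by $\theta((z-y)/r)$ increases the operator norm at most by a factor depending only on $\theta$. Indeed, by Fourier inversion the new operator is a superposition of conjugates of the old one by characters.

Choose $0\le\theta\le1$, equal to $1$ on $B(0,2)$ and supported in $B(0,4)$. Multiply $K_j$ by the function $z_j\theta(z)$ at scale $r$, and sum over $j$. This produces a positive kernel which is at least $c\,r^{1-m}\mathbf 1_{|z-y|\le2r}$. So the latter kernel has norm at most $C\mathcal N(w)$, and testing it on the indicator function of a ball gives the growth condition. Moreover,
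\[
\big|K(z)\mathbf 1_{|z|>r}-K(z)\big(1-\theta(4z/r)\big)\big|\le Cr^{1-m}\mathbf 1_{|z|\le r},
\]
so the truncated operators also have norm at most $C\mathcal N(w)$. Conversely, if $\omega_w$ is $L$-bounded, then $\mathcal N(w)\le L$ by dominated convergence.

Now let $w_0=\mu h_0$ and $w=h+w_0$ on $\Sigma$. We know that $\|T_h\|\le1$ and $\|T_{w_0}\|=1$. Restrict both weights to a compact subset of $\R^m$, apply the two preceding steps and \cite{NTV}, and let the subset exhaust $\R^m$. This gives $\|T_w\|\le C$.

Finally, let $\zeta=w^{-1/2}w_0\Phi$, with $\zeta=0$ where $w=0$. Then $T_w\zeta=w^{1/2}\Phi$, so
\[
(h\Phi,\Phi)\le\|T_w\zeta\|^2\le C^2\|\zeta\|^2\le C^2(w_0\Phi,\Phi)\le C^2(h_0\Phi,\Phi).
\]
The last assertion follows from the uniformization theorem.
\end{proof}

\begin{remark}
By Corollary \ref{convex}, necessarily $C_3>1$. For $n=3$, the boundaries in Theorem \ref{optimal} have genus two, so the first assertion of Theorem \ref{spheres} is false without a hypothesis on $\Sigma$. It remains open whether $\int_\Sigma H\,ds\le C\int_\Sigma H_0\,ds$ holds for all model domains with a uniform constant.
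\end{remark}

\section{Domains with negative scalar curvature}\label{hyp}

We now assume that $R\ge-n(n-1)$ and $H\ge0$, and we consider the operators
\[
\widetilde\D^\pm=\D\pm\frac{n-1}2\Gamma .
\]
They are self-adjoint, and invertible because $(\widetilde\D^\pm)^2=\D^2+\frac{(n-1)^2}4$. They also satisfy $\widetilde\D^+\Gamma=-\Gamma\widetilde\D^-$.

Let $\mu$ be the smallest positive number for which $\widetilde\D^\pm\Phi=\mu h_0\Phi$ has a nontrivial solution on $\Sigma$ for at least one sign. We again call these solutions ground states. The last identity shows that $h_0^{1/2}(\widetilde\D^\pm)^{-1}h_0^{1/2}$ has norm $1/\mu$ for both signs.

The following result strengthens the main theorem of \cite[Section 4]{Ra}, and it needs no chirality operator. For the hyperbolic analogue of the Hijazi--Montiel inequality, see \cite{HMRa}.

\begin{theorem}\label{mainhyp}
Let $(M^n,g)$ be a compact connected Riemannian spin manifold with $R\ge-n(n-1)$ and $H\ge0$. Assume that, for one of the two signs, $\widetilde\D^\pm\Phi=\frac{n-1}2H_0\Phi$ has a nontrivial solution on a component $\Sigma$ of $\partial M$, where $H_0\ge0$ and $H_0\not\equiv0$. Then every ground state satisfies \eqref{log}. If equality holds, then $\partial M=\Sigma$, $H=H_0$, and the ground state is the restriction of an imaginary Killing spinor.
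\end{theorem}

\begin{proof}
We treat a ground state with sign $+$, the other case being symmetric. Let $\mathcal P_X\psi=\nabla_X\psi+\frac1n\gamma(X)D\psi$ be the twistor operator. If $D\psi=\pm\frac n2i\psi$, then \eqref{green} gives
\begin{equation}\label{greenhyp}
n\int_M|\psi|^2dv=\pm(\Gamma\psi,\psi).
\end{equation}
Together with $|\nabla\psi|^2=|\mathcal P\psi|^2+\frac1n|D\psi|^2$, this turns \eqref{reilly} into the inequality of \cite{HMRo}:
\begin{equation}\label{reillyhyp}
\int_M|\mathcal P\psi|^2dv+(h\psi,\psi)\le(\widetilde\D^\pm\psi,\psi).
\end{equation}

Given $\varphi$, we look for $\Psi$ and $\Theta$ with
\[
D\Psi=\tfrac n2i\Psi,\qquad D\Theta=-\tfrac n2i\Theta,\qquad\Psi+\Gamma\Theta=\varphi\ \text{ on }\partial M .
\]
In the unknowns $\Psi_\pm=\Psi\pm\Theta$, this is a perturbation of order zero of the pair of problems \eqref{mit}. It therefore has index zero. Formula \eqref{green} again gives $(\Psi,\Gamma\Theta)=0$. So if $\varphi=0$, both spinors vanish on $\partial M$, and hence on $M$ by \eqref{greenhyp}. The problem is thus uniquely solvable.

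For $\varphi'=\Psi-\Gamma\Theta$ we have
\[
\re(\widetilde\D^+\varphi,\varphi')=(\widetilde\D^+\Psi,\Psi)+(\widetilde\D^-\Theta,\Theta).
\]
By \eqref{reillyhyp}, the estimates of Lemma \ref{key} hold with $\widetilde\D^+$ in place of $\D$ and $\mathcal P$ in place of $\nabla$.

If $E=0$, then $\Psi$ and $\Theta$ are imaginary Killing spinors. Each of them either vanishes identically or has no zeros. By \eqref{extr}, they satisfy $\widetilde\D^+\Psi=h\Psi$ and $\widetilde\D^+\Gamma\Theta=-h\Gamma\Theta$. These are the only properties of parallel spinors used in the proof of Proposition \ref{family}. That proof and the proof of Theorem \ref{main} therefore apply unchanged.
\end{proof}

\end{document}
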